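\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\Lv}{\mathrm{Lv}}
\newcommand{\ShG}{\mathrm{ShG}}

\title{A short proof of the coupling for the Liouville\\ and the sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hofstetter's theorem that, in the $L^2$ phase, the Liouville
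and sinh-Gordon fields on the two-dimensional torus can be coupled on all scales to the
Gaussian free field, with a difference of Sobolev regularity $\alpha>1$. The proof uses
Girsanov's theorem, Jensen's inequality and one Gaussian second moment. With a fractional
moment in place of the second moment, it extends to the whole $L^1$ phase, as Hofstetter
conjectured.
\end{abstract}

\section{Introduction}

\subsection{Model and main results}

We consider two lattice field theories with exponential interaction on the unit torus
$\Omega=\mathbb{T}^2$. For $1/\epsilon\in\N$, let $\Omega_\epsilon=\Omega\cap\epsilon\Z^2$
and $X_\epsilon=\R^{\Omega_\epsilon}$. We write
$\int_B f\,dx=\epsilon^2\sum_{x\in B}f(x)$ for $B\subseteq\Omega_\epsilon$ and equip
$X_\epsilon$ with the inner product $(f,g)=\int_{\Omega_\epsilon}fg\,dx$. Fix
$m,\lambda,\beta>0$ and set
\[
A=-\Delta^\epsilon+m^2,\qquad
\Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}\big(f(y)-f(x)\big).
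\]
The Gaussian free field $\nu^{\GFF_\epsilon}$ is the centred Gaussian law on $X_\epsilon$
with covariance $A^{-1}$. The Liouville measure ($\cE=\Lv$, $V=\exp$) and the sinh-Gordon
measure ($\cE=\ShG$, $V=\cosh$) are
\begin{equation}\label{eq:model}
\nu^{\cE_\epsilon}(d\phi)=\frac1Z\,e^{-v_0(\phi)}\,\nu^{\GFF_\epsilon}(d\phi),
\qquad
v_0(\phi)=\lambda\int_{\Omega_\epsilon}\epsilon^{\beta/4\pi}\,V(\sqrt\beta\,\phi_x)\,dx,
\end{equation}
where $Z$ is the normalising constant.

Scales are introduced through the Pauli--Villars covariances $c_t=(A+1/t)^{-1}$, which
increase from $c_0=0$ to $c_\infty=A^{-1}$ with derivative $\dot c_t=(1+tA)^{-2}$. Given a
standard Brownian motion $W$ in the Euclidean space $X_\epsilon$, let
\[
\Phi_t^{\GFF_\epsilon}=\int_t^\infty \dot c_s^{1/2}\,dW_s,\qquad t\ge0,
\]
so that $\Phi_0^{\GFF_\epsilon}\sim\nu^{\GFF_\epsilon}$. Let $\cF^t$ be the completed
$\sigma$-algebra generated by $(\Phi_s^{\GFF_\epsilon})_{s\ge t}$, and let
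$\cC=C_0([0,\infty),X_\epsilon)$ be the Banach space of continuous paths that tend to $0$
at infinity. As $X_\epsilon$ is finite-dimensional, $\cC=C_0([0,\infty),H^{-\kappa})$ for
every $\kappa$, where $H^{-\kappa}$ is the lattice Sobolev space of
Section~\ref{ssec:notation}.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,4\pi)$ and $\cE\in\{\Lv,\ShG\}$. For every $\epsilon$ there is an
$(\cF^t)$-adapted process $\Phi^{\cE_\epsilon}$ with paths in $\cC$ such that
\[
\Phi_t^{\cE_\epsilon}=\Phi_t^{\Delta_\epsilon}+\Phi_t^{\GFF_\epsilon},
\qquad \Phi_0^{\cE_\epsilon}\sim\nu^{\cE_\epsilon},
\]
and $\Phi_t^{\cE_\epsilon}$ is independent of
$\Phi_0^{\GFF_\epsilon}-\Phi_t^{\GFF_\epsilon}$ for each $t>0$. For all
$\alpha\in[1,2-\beta/4\pi)$, $\delta\in(0,2-\beta/4\pi-\alpha)$ and $t_0>0$,
\begin{align}
\sup_{\epsilon}\E\Big[\sup_{t\ge0}\|\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^2\Big]&<\infty,
\label{eq:Halpha}\\
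\sup_{\epsilon}\E\Big[\sup_{t\ge t_0}\|\Phi_t^{\Delta_\epsilon}\|_{H^2}^2\Big]&<\infty,
\label{eq:H2}\\
\sup_{\epsilon}\E\Big[\|\Phi_0^{\Delta_\epsilon}-\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^2\Big]
&\lesssim t^{\delta}\qquad(t>0).
\label{eq:rate}
\end{align}
\end{theorem}

\begin{remark}
This contains every assertion of \cite[Theorem 1.1]{H}, whose $H^1$ bound is the case
$\alpha=1$ of \eqref{eq:Halpha}. It is slightly stronger: all moments are second moments,
the suprema over $t$ are inside the expectation, and \eqref{eq:rate} gives a rate. The
process is the same as in \cite{H}, namely the solution of \eqref{eq:sde} below. The
passage to the continuum in \cite{H} is a separate compactness argument, which we do not
revisit.
\end{remark}

The assumption $\beta<4\pi$ enters in a single Gaussian computation. Replacing that
computation gives the following result, on which Theorem~\ref{thm:main} does not depend.

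\begin{theorem}\label{thm:L1}
Let $\beta\in(2\pi,8\pi)$ and $\cE\in\{\Lv,\ShG\}$, and set
\begin{equation}\label{eq:p}
p=\sqrt{8\pi/\beta}\in(1,2),\qquad \alpha^*=1+2\big(1-\sqrt{\beta/8\pi}\big)^2 .
\end{equation}
The coupling of Theorem~\ref{thm:main} exists, has the same independence property, and
satisfies \eqref{eq:Halpha} for $\alpha=1$ as well as \eqref{eq:H2}. For
$\alpha\in[1,\alpha^*)$ and $\delta\in(0,\alpha^*-\alpha)$,
\begin{equation}\label{eq:L1}
\sup_\epsilon\E\Big[\sup_{t\ge0}\|\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p\Big]<\infty,
\qquad
\sup_\epsilon\E\Big[\|\Phi_0^{\Delta_\epsilon}-\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p\Big]
\lesssim t^{p\delta/2}.
\end{equation}
\end{theorem}

\begin{remark}
We have $\alpha^*>1$, and $\alpha^*\to1$ as $\beta\to8\pi$. This confirms the conjecture on
the $L^1$ phase in \cite[Section 1.1]{H}. Since
$\alpha^*=2-\beta/4\pi+(1-\sqrt{\beta/2\pi})^2$, the regularity also improves for
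$\beta\in(2\pi,4\pi)$. We do not claim that $\alpha^*$ is optimal.
\end{remark}

\subsection{Literature}

Multiscale couplings to the free field were obtained for the sine-Gordon model in
\cite{BH} and for the $P(\phi)_2$ models in \cite{BGH}. Hofstetter and Zeitouni \cite{HZ}
proved almost sure H\"older bounds for the Liouville model with $\beta<8\pi$, by an FKG
argument that does not apply to the hyperbolic cosine. More recent work covering the
sinh-Gordon model concerns the log-Sobolev inequality \cite{ABBD} and the Langevin
dynamics in the $L^1$ phase \cite{CH}.

The closest work is \cite{H}, which contains the only earlier proof of its Theorem 1.1
known to us. There, the coupling equation is solved by Picard iteration for $\Lv$ and by a
Lyapunov argument for $\ShG$. Its drift is shown to minimise a conditional Bou\'e--Dupuis
problem, and the small scales of the minimiser are bounded by comparison with competitors.
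This uses the sign of the drift for $\Lv$, and convexity of the renormalised potential
with the Brascamp--Lieb inequality for $\ShG$. We need none of these steps, and we treat
both models at once. The drift at every scale is a smoothed conditional expectation of the
single random field $\nabla v_0(\Phi_0^{\cE_\epsilon})$. That field can be estimated under
the Gaussian measure, because the density in \eqref{eq:model} is bounded uniformly in
$\epsilon$.

Each ingredient is known. The construction by a change of measure is F\"ollmer's \cite{F};
see \cite{BBD} for its relation to the Polchinski flow. Writing the drift as a conditional
expectation and applying Jensen's inequality is how Lehec \cite{L} proves the Gaussian
log-Sobolev inequality. The same formula underlies the forward-backward equations for the
sine-Gordon model in \cite{B,GM}. Hoshino, Kawabi and Kusuoka \cite{HKK1,HKK2} use the
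bounded density to transfer the regularity of the Wick exponential to the Liouville
measure. A remark in \cite[Section 4]{H} proposes to reach $\beta<8\pi$ by combining their
observation with a conjectured identity for minimisers. The moment and regularity bounds
for multiplicative chaos are standard in the continuum \cite{Ka,RV,JSV}, and we prove the
lattice versions that we use. Our contribution is to observe that these ideas together
give the multiscale estimates directly.

\subsection{Notation}\label{ssec:notation}

From now on we drop $\epsilon$ from superscripts and write $\mu=\nu^{\GFF_\epsilon}$,
$\nu=\nu^{\cE_\epsilon}$ and $b=\beta/4\pi$. Constants in $\lesssim$, $\asymp$ and
$O(\cdot)$ may depend on $m,\lambda,\beta$ and on fixed exponents, but not on $\epsilon$ or
on scale parameters. Gradients refer to the inner product $(\cdot,\cdot)$, and $|x-y|$ is
the distance on the torus.

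For $k\in\Omega_\epsilon^*=2\pi\Z^2\cap[-\pi/\epsilon,\pi/\epsilon)^2$ let
$\hat f(k)=\int_{\Omega_\epsilon}f(x)e^{-ik\cdot x}dx$, and set
$\|f\|_{H^\alpha}^2=\sum_{k\in\Omega_\epsilon^*}(1+|k|^2)^\alpha|\hat f(k)|^2$. The Fourier
multiplier of $A$ is
\begin{equation}\label{eq:symbol}
a(k)=m^2+4\epsilon^{-2}\sum_{i=1}^2\sin^2(\epsilon k_i/2)\asymp1+|k|^2 .
\end{equation}
We use the classical Green function estimate
\begin{equation}\label{eq:green}
G(x):=\E_\mu[\phi_0\phi_x]=\frac1{2\pi}\log\frac1{|x|+\epsilon}+O(1),
\end{equation}
whose proof is recalled in Appendix~\ref{app:green}.

\section{Change of measure formulation}

For $t\in[0,\infty]$, define the renormalised potential $v_t$ by
$e^{-v_t(\phi)}=\E[e^{-v_0(\phi+\zeta)}]$, where $\zeta$ is centred Gaussian with
covariance $c_t$. Theorem~\ref{thm:main} follows from two propositions. The first
constructs the coupling for fixed $\epsilon$.

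\begin{proposition}\label{prop:coupling}
Let $\beta>0$. Almost surely, the equation
\begin{equation}\label{eq:sde}
\Phi_t^\cE=\Phi_t^\GFF-\int_t^\infty\dot c_s\nabla v_s(\Phi_s^\cE)\,ds,\qquad t\ge0,
\end{equation}
has exactly one solution in $\cC$. The solution is $(\cF^t)$-adapted,
$\Phi_0^\cE\sim\nu$, and for every $t\ge 0$,
\begin{equation}\label{eq:cond}
\nabla v_t(\Phi_t^\cE)=\E\big[\nabla v_0(\Phi_0^\cE)\bigm|\Phi_t^\cE\big].
\end{equation}
\end{proposition}

The second is uniform in $\epsilon$ and involves only the measure $\nu$.

\begin{proposition}\label{prop:gradient}
Let $\beta\in(0,4\pi)$ and $\sigma>\beta/4\pi$. Then
$\E_\nu\big[\|\nabla v_0\|_{H^{-\sigma}}^2\big]\lesssim1$.
\end{proposition}

\section{Existence of the coupling: proof of Proposition~\ref{prop:coupling}}
\label{sec:coupling}

We reweight the Gaussian path by the density of its endpoint. Let $\bP$ be the law of
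$\Phi^\GFF$ on $\cC$, let $\Psi$ be the coordinate process, and set
\[
h_t=e^{-v_t}/Z,\qquad \bQ=h_0(\Psi_0)\,\bP .
\]
Under $\bQ$ we have $\Psi_0\sim\nu$. Martingales and stochastic integrals run from
$t=\infty$ down to $t=0$. Thus, under $\bP$, the process $\Psi$ is a martingale with
independent increments and bracket $c_\infty-c_t$. In the time $\tau=1/(1+t)$ this bracket
has the bounded, invertible density $(\tau+(1-\tau)A)^{-2}$, so we are using ordinary
finite-dimensional It\^o calculus on $[0,1]$.

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Each partial derivative of $v_0$, of any order, is bounded in absolute value by a multiple
of $v_0$. Hence $h_0$ and all its derivatives are bounded. Its Gaussian convolution $h_t$
is therefore positive and smooth, and $h_t$ and its $\phi$-derivatives are jointly
continuous on $[0,\infty]\times X_\epsilon$. In particular, $\nabla v_t=-\nabla h_t/h_t$ is
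bounded and Lipschitz on bounded sets, uniformly in $t$. Since
$\int_0^\infty\|\dot c_s\|\,ds<\infty$, the formula
\[
T(\psi)_t=\psi_t+\int_t^\infty\dot c_s\nabla v_s(\psi_s)\,ds
\]
defines a continuous map $T\colon\cC\to\cC$, and $T$ is injective by Gronwall's lemma. The
same holds for paths on $[t,\infty)$, for any $t$. Equation \eqref{eq:sde} reads
$T(\Phi^\cE)=\Phi^\GFF$, so it has at most one solution.

By independence of increments, $N_t=h_t(\Psi_t)$ equals
$\E_\bP[h_0(\Psi_0)\mid\Psi_s,\,s\ge t]$. It is thus a positive martingale, bounded by
$1/Z$, with $N_\infty=1$. The finite variation terms in It\^o's formula must then cancel,
which leaves
\begin{equation}\label{eq:N}
dN_t=-N_t\,\big(\nabla v_t(\Psi_t),d\Psi_t\big).
\end{equation}
Girsanov's theorem \cite[Chapter VIII, \S1]{RY} says that
$\Psi-\int N^{-1}d\langle\Psi,N\rangle$ is a continuous local martingale under $\bQ$, with
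the same bracket as $\Psi$. By \eqref{eq:N} this process is $T(\Psi)$. Its bracket is
deterministic, so by L\'evy's characterisation $T(\Psi)$ has law $\bP$ under $\bQ$.

A continuous injection between Polish spaces has a Borel image and a Borel inverse
\cite[\S15.A]{Ke}. Therefore $\bP(T(\cC))=1$, and $\Phi^\cE=T^{-1}(\Phi^\GFF)$ solves
\eqref{eq:sde} and has law $\bQ$. Inverting $T$ on $[t,\infty)$ shows that $\Phi_t^\cE$ is
$\cF^t$-measurable.

Finally, for bounded measurable $F\colon X_\epsilon\to\R$,
\[
\E_\bQ\big[F(\Psi_t)\nabla v_0(\Psi_0)\big]
=-\E_\bP\big[F(\Psi_t)\nabla h_0(\Psi_0)\big]
=-\E_\bP\big[F(\Psi_t)\nabla h_t(\Psi_t)\big]
=\E_\bQ\big[F(\Psi_t)\nabla v_t(\Psi_t)\big],
\]
where the middle step uses that $\nabla$ commutes with Gaussian convolution. This is
\eqref{eq:cond}.
\end{proof}

\section{Estimate for the gradient: proof of Proposition~\ref{prop:gradient}}
\label{sec:gradient}

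Write $M(x)=\epsilon^b e^{\sqrt\beta\phi_x}$ and $M(B)=\int_BM(x)\,dx$. By
\eqref{eq:green}, for every $\beta>0$,
\begin{equation}\label{eq:moments}
\E_\mu[M(x)]\asymp1,\qquad \E_\mu[M(x)M(y)]\asymp(|x-y|+\epsilon)^{-2b}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We first pass to the Gaussian measure. By $v_0\ge0$ and Jensen's inequality,
\begin{equation}\label{eq:density}
\frac{d\nu}{d\mu}\le\frac1Z\le e^{\E_\mu[v_0]}\lesssim1 .
\end{equation}
The gradient $\nabla v_0(\phi)=\lambda\sqrt\beta\,\epsilon^bV'(\sqrt\beta\phi)$ is a fixed
linear combination of the fields $\epsilon^be^{\pm\sqrt\beta\phi}$, and under $\mu$ each of
them has the law of $M$. Hence, for all $\beta>0$ and $p\ge1$,
\begin{equation}\label{eq:transfer}
\E_\nu\big[\|\nabla v_0\|_{H^{-\sigma}}^p\big]\lesssim\E_\mu\big[\|M\|_{H^{-\sigma}}^p\big].
\end{equation}

Next we bound the Sobolev norm by box averages. For $\ell$ in
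$\cD=\{\epsilon,2\epsilon,4\epsilon,\dots\}\cap(0,1]$, let
$\Lambda_\ell=\{0,\epsilon,\dots,\ell-\epsilon\}^2$ and
$S_\ell f(x)=\ell^{-2}\int_{x+\Lambda_\ell}f\,dy$. The Fourier multiplier of $S_\ell$ has
modulus
\[
\prod_{i=1}^2\Big|\frac{\epsilon\sin(\ell k_i/2)}{\ell\sin(\epsilon k_i/2)}\Big|
\ge\frac4{\pi^2}\qquad\text{if }\ell|k|_\infty\le\pi,
\]
where a factor with $k_i=0$ is read as $1$. Given $k\in\Omega_\epsilon^*$, take the largest
$\ell\in\cD$ with $\ell|k|_\infty\le\pi$; note that $\ell=\epsilon$ satisfies this
condition. Then $2\ell>1$ or $2\ell|k|_\infty>\pi$, and in both cases
$(1+|k|^2)^{-1/2}\le2\ell$. Consequently, for $\sigma>0$,
\begin{equation}\label{eq:boxes}
\|f\|_{H^{-\sigma}}^2\lesssim\sum_{\ell\in\cD}\ell^{2\sigma}\|S_\ell f\|_{L^2}^2 .
\end{equation}

We now use $b<1$. By translation invariance and \eqref{eq:moments},
\[
\E_\mu\big[\|S_\ell M\|_{L^2}^2\big]
\lesssim\ell^{-4}\int_{\Lambda_\ell}\int_{\Lambda_\ell}(|x-y|+\epsilon)^{-2b}\,dx\,dy
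\lesssim\ell^{-2b}.
\]
Thus $\E_\mu[\|M\|_{H^{-\sigma}}^2]\lesssim\sum_{\ell\in\cD}\ell^{2(\sigma-b)}\lesssim1$
for $\sigma>b$, and \eqref{eq:transfer} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi^\cE$ be the process of Proposition~\ref{prop:coupling}, so that
\[
\Phi_t^\Delta=-\int_t^\infty\dot c_s\nabla v_s(\Phi_s^\cE)\,ds .
\]
The field $\Phi_t^\cE$ is $\cF^t$-measurable, hence independent of
$\Phi_0^\GFF-\Phi_t^\GFF=\int_0^t\dot c_s^{1/2}dW_s$. It remains to prove the three bounds.

For $r\in[0,2]$ and $a\ge m^2$ we have $a^r(1+sa)^{-2}\lesssim s^{-r}\wedge s^{-2}$. By
\eqref{eq:symbol}, whenever $0\le\gamma+\sigma\le4$,
\[
\|\dot c_sf\|_{H^\gamma}\lesssim\big(s^{-(\gamma+\sigma)/2}\wedge s^{-2}\big)\|f\|_{H^{-\sigma}} .
\]
By \eqref{eq:cond} and the conditional Jensen inequality, for all $s\ge0$ and $p\ge1$,
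\[
\E\big[\|\nabla v_s(\Phi_s^\cE)\|_{H^{-\sigma}}^p\big]
\le\E_\nu\big[\|\nabla v_0\|_{H^{-\sigma}}^p\big].
\]
Minkowski's inequality therefore gives, for any interval $J\subseteq[0,\infty)$,
\begin{equation}\label{eq:key}
\E\Big[\Big(\int_J\|\dot c_s\nabla v_s(\Phi_s^\cE)\|_{H^\gamma}\,ds\Big)^p\Big]^{1/p}
\lesssim\E_\nu\big[\|\nabla v_0\|_{H^{-\sigma}}^p\big]^{1/p}
\int_J\big(s^{-(\gamma+\sigma)/2}\wedge s^{-2}\big)\,ds .
\end{equation}

Take $p=2$ and $\sigma=2-\alpha-\delta\in(\beta/4\pi,1)$. The first factor on the right is
bounded by Proposition~\ref{prop:gradient}. For $\gamma=\alpha$ the last integrand is
$s^{-1+\delta/2}\wedge s^{-2}$, so $J=[0,\infty)$ gives \eqref{eq:Halpha} and $J=[0,t]$
gives \eqref{eq:rate}. The choice $\gamma=2$ and $J=[t_0,\infty)$ gives \eqref{eq:H2}.
\end{proof}

\appendix

\section{The lattice Green function}\label{app:green}

\begin{proof}[Proof of \eqref{eq:green}]
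We have $G(x)=\sum_{k\in\Omega_\epsilon^*}e^{ik\cdot x}/a(k)$. By symmetry we may assume
$|x_2|\le|x_1|\le1/2$. Put $R=1/(|x|+\epsilon)\in[1/2,1/\epsilon]$. By \eqref{eq:symbol},
$1/a(k)=1/(m^2+|k|^2)+O(\epsilon^2)$, and there are $\epsilon^{-2}$ modes in total. The
modes with $|k|_\infty\le R$ therefore contribute
\[
\sum_{k\in2\pi\Z^2,\ |k|_\infty\le R}\frac{1+O(|k||x|)}{m^2+|k|^2}+O(1)
=\frac1{2\pi}\log R+O(1).
\]
If $x=0$, each remaining term is $O(\epsilon^2)$ and we are done. If $x\ne0$, sums of
$e^{ik_1x_1}$ over consecutive $k_1\in2\pi\Z$ are bounded by $1/|\sin\pi x_1|\lesssim R$.
For fixed $k_2$, the remaining values of $k_1$ split into at most two runs, on each of
which $1/a(k)$ is monotone and $O((R+|k_2|)^{-2})$. Summation by parts bounds the remaining
contribution by a constant times $R\sum_{k_2\in2\pi\Z}(R+|k_2|)^{-2}\lesssim1$.
\end{proof}

\section{The $L^1$ phase: proof of Theorem~\ref{thm:L1}}

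Let $\beta\in(2\pi,8\pi)$, let $p$ and $\alpha^*$ be as in \eqref{eq:p}, and put
$\theta=p-1\in(0,1)$. Since $p=\sqrt{2/b}$, we have
\[
bp<2,\qquad \sigma^*:=2/p-1+b\theta=2-\alpha^*\in(0,1).
\]
We keep the notation of Section~\ref{sec:gradient}. The next lemma takes the place of the
second moment computation there.

\begin{lemma}\label{lem:L1}
For $\sigma>\sigma^*$ we have $\E_\mu[\|M\|_{H^{-\sigma}}^p]\lesssim1$.
\end{lemma}

\begin{proof}
Let $r\in\cD$, let $B=B(x,2r)$ be the closed ball in $\Omega_\epsilon$ of radius $2r$ about
a lattice point $x$, and let $\bar\phi$ be the average of $\phi$ over $B$. Averaging
\eqref{eq:green} shows that $\E_\mu[\bar\phi^2]$ and $\E_\mu[\bar\phi\,\phi_y]$, $y\in B$,
all equal $\frac1{2\pi}\log\frac1r+O(1)$. By H\"older's inequality,
\begin{align}
\E_\mu[M(B)^\theta]
&\le\E_\mu\big[M(B)e^{-(1-\theta)\sqrt\beta\bar\phi}\big]^\theta\,
\E_\mu\big[e^{\theta\sqrt\beta\bar\phi}\big]^{1-\theta}\notag\\
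&\lesssim\big(r^{2+b(1-\theta^2)}\big)^\theta\big(r^{-b\theta^2}\big)^{1-\theta}
=r^{2\theta+b\theta(1-\theta)}.\label{eq:ball}
\end{align}

Now write $M(\Lambda_\ell)^p=\int_{\Lambda_\ell}M(x)M(\Lambda_\ell)^\theta\,dx$. Weighting
$\mu$ by $M(x)/\E_\mu[M(x)]$ shifts $\phi$ by $\sqrt\beta\,G(\cdot-x)$. For
$x,y\in\Lambda_\ell$, this shift multiplies $M(y)$ by
\[
e^{\beta G(y-x)}\lesssim(|x-y|+\epsilon)^{-2b}
\le\sum_{r\in\cD,\ r\le\ell}r^{-2b}\,\mathbf 1_{y\in B(x,2r)} .
\]
Subadditivity of $u\mapsto u^\theta$, the bound \eqref{eq:ball} and $bp<2$ give
\[
\E_\mu[M(\Lambda_\ell)^p]
\lesssim\ell^2\sum_{r\in\cD,\ r\le\ell}r^{-2b\theta}\,r^{2\theta+b\theta(1-\theta)}
=\ell^2\sum_{r\in\cD,\ r\le\ell}r^{\theta(2-bp)}
\lesssim\ell^{2+\theta(2-bp)} .
\]

Cover $\Omega_\epsilon$ by $O(\ell^{-2})$ translates $\Lambda^i$ of $\Lambda_\ell$. Then
$\|S_\ell M\|_{L^2}^2\le\ell^{-2}\sum_iM(\Lambda^i+\Lambda_\ell)^2$, and each set
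$\Lambda^i+\Lambda_\ell$ is covered by four translates of $\Lambda_\ell$. Since
$u\mapsto u^{p/2}$ is subadditive,
\[
\E_\mu\big[\|S_\ell M\|_{L^2}^p\big]\lesssim\ell^{-p-2}\,\E_\mu[M(\Lambda_\ell)^p]
\lesssim\ell^{-p+\theta(2-bp)}=\ell^{-p\sigma^*}.
\]
By \eqref{eq:boxes} and the same subadditivity,
$\E_\mu[\|M\|_{H^{-\sigma}}^p]\lesssim\sum_{\ell\in\cD}\ell^{p(\sigma-\sigma^*)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Proposition~\ref{prop:coupling}, the independence property, and the estimates
\eqref{eq:density}, \eqref{eq:transfer} and \eqref{eq:key} hold for every $\beta>0$. Take
$\gamma=\alpha$ and $\sigma=2-\alpha-\delta>\sigma^*$ in \eqref{eq:key}. Together with
\eqref{eq:transfer} and Lemma~\ref{lem:L1}, this gives \eqref{eq:L1}.

The second moments in $H^1$ and $H^2$ come from F\"ollmer's entropy bound. In the notation
of Section~\ref{sec:coupling}, equation \eqref{eq:N} and the definition of $T$ give
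\[
\log N_t=-\int_t^\infty\big(\nabla v_s(\Psi_s),dT(\Psi)_s\big)
+\frac12\int_t^\infty\|\dot c_s^{1/2}\nabla v_s(\Psi_s)\|_{L^2}^2\,ds .
\]
Stop when the last integral reaches $n$. The stopped stochastic integral has mean zero
under $\bQ$, and $N\le1/Z$. Letting $n\to\infty$ and using \eqref{eq:density}, we find that
$u_s=\dot c_s^{1/2}\nabla v_s(\Phi_s^\cE)$ satisfies
\[
\E\int_0^\infty\|u_s\|_{L^2}^2\,ds\le2\log(1/Z)\lesssim1 .
\]
Now $\Phi_t^\Delta=-\int_t^\infty\dot c_s^{1/2}u_s\,ds$ and
$\int_t^\infty(1+sa)^{-2}ds=(a+ta^2)^{-1}$. The Cauchy--Schwarz inequality in each Fourier
mode yields, for all $t\ge0$,
\[
\|\Phi_t^\Delta\|_{H^1}^2+t\,\|\Phi_t^\Delta\|_{H^2}^2
\lesssim\int_0^\infty\|u_s\|_{L^2}^2\,ds .
\]
This proves \eqref{eq:Halpha} for $\alpha=1$ and \eqref{eq:H2}.
\end{proof}

\end{document}
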